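\documentclass[a4paper,leqno,11pt]{amsart}

\usepackage{amssymb,mathtools,fullpage,hyperref}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\proj{{\mathbb P}}
\def\cC{\mathcal{C}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{\mathsf{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The infinitesimal invariants of the Griffiths-Pirola cycle via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Verni's theorems on the Griffiths-Pirola cycle in genus \(4\): its infinitesimal invariant is the cubic equation of the canonical curve, and the invariant of its square is nonzero. Both follow from one residue formula, which applies to every canonical curve lying on a smooth quadric.
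\end{abstract}

\maketitle

\section{Introduction}

Let \(\cX\to B\) be a smooth projective family over a smooth complex variety. A cycle \(Z\in\CH^k(\cX)\) has a Dolbeault class in \(H^k(\Omega^k_{\cX})\), whose restriction
\[\delta Z(m)\in H^k(\cX_m,\Omega^k_{\cX|\cX_m})\]
is the \textit{infinitesimal invariant} of \(Z\) at \(m\in B\). This is Voisin's formulation (\cite{Voi88}, \cite{Voi94}) of an invariant that Griffiths \cite{Gri} attached to normal functions. It is compatible with products and pullbacks, and it vanishes if \(Z\) is torsion over a Zariski neighbourhood of \(m\).

One of Griffiths' first examples was the difference of the two trigonal pencils on a general curve of genus \(4\). He showed that its invariant determines the curve. Verni \cite{Ver} recently computed this invariant completely and proved that its square is nonzero, and both results enter Voisin's solution of a conjecture of Pirola \cite{Voi26}. The purpose of this note is to prove Verni's results directly.

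\subsection{The Griffiths-Pirola normal function \texorpdfstring{\(\gamma_P\)}{}}
Throughout, \(C\subset\proj^3\) is a smooth canonical curve of genus \(4\), cut out by a cubic \(t\) on a smooth quadric \(Q=\{q=0\}\simeq\proj^1\times\proj^1\). A family of smooth quadrics is \'etale locally trivial. So \(C\) is the fiber at a point \(m\) of a family \(\cC\subset Q\times B\) of smooth curves of bidegree \((3,3)\), where \(B\) is an irreducible variety, \'etale over the stack \(\cM_4\).

Let \(L_1,L_2\in\CH^1(\cC)\) be the classes of the two rulings, and let \(\rho\colon\cC\times_B\cC\to\cC^{(2)/B}\) be the map to the relative symmetric square. We put
\[\gamma_P\coloneqq L_1-L_2,\qquad D_{\gamma_P}\coloneqq\rho_*\pr_1^*\gamma_P,\qquad\text{so that}\quad\rho^*D_{\gamma_P}=\pr_1^*\gamma_P+\pr_2^*\gamma_P.\]
Exchanging the rulings changes the sign of \(D_{\gamma_P}\) and preserves \(D_{\gamma_P}^2\).

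Write \(V=H^0(K_C)\) and \(V_2=H^0(K_C^{\otimes2})\). For \(\lambda\in V\), let \(\mu(\lambda)\in\Hom(V,V_2)=V^*\otimes V_2\) be multiplication by \(\lambda\). As we recall in Section \ref{sec_inv}, the invariants of \(D_{\gamma_P}\) and \(D_{\gamma_P}^2\) are given by elements of
\[I_1\coloneqq\frac{V^*\otimes V_2}{\mu(V)}\qquad\text{and}\qquad I_2\coloneqq\frac{\wedge^2V^*\otimes\wedge^2V_2}{\mu(V)\wedge(V^*\otimes V_2)}.\]

\subsection{Main results}
View \(V\) as the space of linear forms on \(\C^4\), and \(V_2\) as the space of quadratic forms modulo \(q\). Every element of \(V\) is a directional derivative \(\partial_vq\) for a unique \(v\in\C^4\), so a cubic \(t\) defines a linear map
\[\sigma(t)\colon V\to V_2,\qquad\partial_vq\mapsto\partial_vt.\]
Since \(\sigma(\lambda q)=\mu(\lambda)\), we get an \(\mathrm{O}(q)\)-equivariant map \(\sigma\colon H^0(\cO_Q(3))\to I_1\). By Euler's identity, it has the left inverse \(\phi\mapsto\frac13\sum_iX_i\,\phi(\partial q/\partial X_i)\). Its image is the direct summand denoted by \(I_1^3\) in \cite{Ver}.

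The next four statements are Theorems 1.2--1.4 and Corollary 1.5 of \cite{Ver}. The assertions about infinitesimal invariants are proved there for general \(m\).

\begin{theorem}\label{thm_first}
For every \(m\in B\), the invariant \(\delta D_{\gamma_P}(m)\in I_1\) is a nonzero multiple of \(\sigma(t)\). In particular it lies in \(I_1^3\simeq H^0(\cO_Q(3))\), where it is an equation of \(C\subset Q\).
\end{theorem}

This contains the theorem of Griffiths \cite[Section 6(d)]{Gri}, which describes the projection of the invariant to \(H^0(\cO_Q(3))\).

\begin{theorem}\label{thm_second}
For every \(m\in B\), we have \(\delta D_{\gamma_P}^2(m)\neq0\) in \(I_2\). For a very general curve \(C\) of genus \(4\), we have \(D_{\gamma_P}^2\neq0\) in \(\CH_0(C^{(2)})_\Q\).
\end{theorem}

Let \(\cC_\eta\) be the generic curve, defined over \(\eta=\Spec\C(\cM_4)\). We write \(\alpha\star\beta\) for \(\pr_1^*\alpha\cdot\pr_2^*\beta\), and \(K\) for the canonical class of a curve.

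\begin{theorem}\label{thm_generator}
The cycle \(D_{\gamma_P}^2\) descends to \(\eta\), and it is a basis of \(\CH_0(\cC_\eta^{(2)})_{\Q,hom}\).
\end{theorem}

\begin{corollary}\label{cor_GG}
The cycle \(\Gamma_{GG}\coloneqq K\star K-6\Delta_*K\) has infinite order in \(\CH_0(\cC_\eta\times\cC_\eta)\).
\end{corollary}

The corollary is the genus \(4\) case of the theorem of Green and Griffiths \cite{GG}, of which Yin \cite{Yin} gave an elementary proof in all characteristics.

Here is the idea. Let \(\phi\colon V\to V_2\) represent \(\delta D_{\gamma_P}(m)\), and let \(\omega\in V\) define a general tangent plane to \(Q\). This plane cuts \(Q\) in two lines. We show that the form \(\phi(\omega)/\omega\) has residue \(1\) at the three points of \(C\) on the first line, and \(-1\) at the three points on the second. The map \(\sigma(t)\) has the same property, which gives Theorem \ref{thm_first}. The same residues exhibit a nonzero \(2\times2\) minor of \(\phi\) that is unaffected by \(\mu(V)\), which gives Theorem \ref{thm_second}.

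In \cite{Ver}, the first theorem rests on Griffiths' theorem, a Jacobian ring computation and an equivariant study of the universal quadric. The second is deduced from the first by means of the degeneration of a spectral sequence \cite{Voi26}, an explicit example and an openness argument. None of these steps is needed here, and the proofs of the two theorems do not depend on each other.

Several ingredients come from earlier work. The residue formula (Lemma \ref{lem_residue}), which we prove from the definition, is a dual form of Griffiths' formula \cite[(6.18)]{Gri}; see \cite{FP} and \cite{BFP} for recent uses of the latter. Griffiths, and later Raviolo \cite{Rav}, pair a tangent plane to \(Q\) with the rank one deformation attached to its point of tangency, which detects the projection to \(H^0(\cO_Q(3))\). Taking residues amounts to pairing it instead with the Schiffer variations at its six points on \(C\), and our main observation is that this detects the whole invariant. The use of Schiffer variations for a second invariant goes back to \cite{GG}. The map \(\sigma\), and the idea of testing the square by a minor attached to a line of \(Q\), are taken from \cite{Ver}. So is the proof of Lemma \ref{lem_span}, an application of the method of \cite{Voi13}.

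\section{The group \texorpdfstring{\(\CH_0(\cC_\eta\times\cC_\eta)_{\Q,hom}\)}{of zero-cycles}}\label{sec_chow}

This section reduces all the statements on Chow groups to the nonvanishing of \(\delta D^2_{\gamma_P}\). We use the standard fact that for a variety \(X\) over a field \(k\) and any field extension \(k'/k\),
\begin{equation}\label{eq_inj}
\CH^*(X)_\Q\to\CH^*(X_{k'})_\Q\quad\text{is injective}
\end{equation}
(by norms and specialization; see \cite[Appendix to Lecture 1]{Blo}).

\begin{lemma}\label{lem_identity}
For a smooth curve \(C\subset Q=\proj^1\times\proj^1\) of bidegree \((3,3)\) over a field of characteristic zero, we have
\[\gamma_P\star\gamma_P=\Gamma_{GG}\ \text{ in }\CH_0(C\times C),\qquad D_{\gamma_P}^2=\rho_*\Gamma_{GG}\ \text{ in }\CH_0(C^{(2)}).\]
\end{lemma}

\begin{proof}
Pulling back the diagonal of \(\proj^1\) by the \(i\)-th ruling gives a divisor \(\Delta+R_i\) on \(C\times C\), of class \(\pr_1^*L_i+\pr_2^*L_i\). The scheme-theoretic intersection of these two divisors is \(C\times_QC=\Delta\), so \(R_1\) and \(R_2\) are disjoint. As \(L_1+L_2=K\) and \(\Delta^2=-\Delta_*K\), we get
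\[0=R_1\cdot R_2=L_1\star L_2+L_2\star L_1-3\Delta_*K.\]
Hence \(\gamma_P\star\gamma_P=K\star K-2(L_1\star L_2+L_2\star L_1)=\Gamma_{GG}\). Finally, the projection formula gives \(D_{\gamma_P}^2=\rho_*(\pr_1^*\gamma_P\cdot\rho^*D_{\gamma_P})=\rho_*(\gamma_P\star\gamma_P)\).
\end{proof}

\begin{lemma}\label{lem_span}
The cycle \(\Gamma_{GG}\) spans \(\CH_0(\cC_\eta\times\cC_\eta)_{\Q,hom}\).
\end{lemma}

\begin{proof}
Let \(A\subset H^0(\cO_{\proj^3}(2))\oplus H^0(\cO_{\proj^3}(3))\) be the open set of pairs cutting out a smooth curve, and let \(\cX\to A\) be the universal curve. Quadrics and cubics separate points. Thus \(\cX\) is open in a vector bundle over \(\proj^3\), and \((\cX\times_A\cX)\smallsetminus\Delta\) is open in a vector bundle over \((\proj^3\times\proj^3)\smallsetminus\Delta\). Pullback to a vector bundle and restriction to an open set are surjective on Chow groups. By the localization sequence (see \cite[Propositions 1.8 and 1.9]{Ful}), \(\CH^2(\cX\times_A\cX)\) is therefore generated by
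\[\pr_1^*h^2,\qquad\pr_2^*h^2,\qquad h\star h,\qquad\Delta_*h,\]
where \(h\) is the hyperplane class.

These classes then generate \(\CH_0\) of the generic fiber, which is \((\cC_\eta\times\cC_\eta)_{\C(A)}\). There \(h=K\) and \(h^2=0\). By \eqref{eq_inj}, it follows that \(K\star K\) and \(\Delta_*K\) span \(\CH_0(\cC_\eta\times\cC_\eta)_\Q\). Their degrees are \(36\) and \(6\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_generator}, Corollary \ref{cor_GG} and the second assertion of Theorem \ref{thm_second}]
By Lemma \ref{lem_identity}, the restriction of \(D_{\gamma_P}^2\) to the generic fiber over \(B\) is the base change of the cycle \(\rho_*\Gamma_{GG}\) on \(\cC_\eta^{(2)}\). This cycle spans \(\CH_0(\cC_\eta^{(2)})_{\Q,hom}\) by Lemma \ref{lem_span}, since \(\rho_*\rho^*=2\).

If \(D_{\gamma_P}^2\) were torsion over \(\C(B)\), it would be torsion over a dense open subset of \(B\), and its invariant would vanish at the points of this subset. We show in Section \ref{sec_second} that it vanishes nowhere. So \(\rho_*\Gamma_{GG}\) is not torsion, which proves Theorem \ref{thm_generator} and Corollary \ref{cor_GG}.

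The family \(\cC\subset Q\times B\) is defined over a countable algebraically closed field \(k\subset\C\), and \(D_{\gamma_P}^2\) is a fortiori not torsion over \(k(B)\). Let \(m\in B(\C)\) lie outside the countably many proper closed subsets defined over \(k\). Then \(\cC_m\) is obtained from the generic fiber by an embedding \(k(B)\hookrightarrow\C\), and \eqref{eq_inj} gives \(D_{\gamma_P}^2\neq0\) in \(\CH_0(\cC_m^{(2)})_\Q\).
\end{proof}

\section{Infinitesimal invariants of divisors on curves}\label{sec_inv}

\subsection{The spaces \texorpdfstring{\(I_1\) and \(I_2\)}{I1 and I2}}\label{subsec_spaces}
We compute coherent cohomology on the fibers in the analytic topology, and we fix the trace isomorphism \(H^1(K_C)\simeq\C\). Consider the exact sequence
\begin{equation}\label{eq_cotangent}
0\to\Omega_{B,m}\otimes\cO_C\to\Omega_{\cC|C}\to K_C\to0.
\end{equation}
If \(r_\alpha\colon K_C\to\Omega_{\cC|C}\) are local splittings, then \(\theta_{\alpha\beta}\coloneqq r_\alpha-r_\beta\) is the Kodaira-Spencer cocycle, with values in \(\Omega_{B,m}\otimes T_C\). Since \(B\) is \'etale over \(\cM_4\), it gives the usual identification
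\begin{equation}\label{eq_KS}
V_2\xrightarrow{\ \sim\ }\Omega_{B,m}\otimes H^1(K_C)=\Omega_{B,m},\qquad w\mapsto[\theta_{\alpha\beta}\,w].
\end{equation}
By Serre duality, a class \(\phi\in\Omega_{B,m}\otimes H^1(\cO_C)\) is then the same as a linear map \(V\to V_2\), namely \(\omega\mapsto\phi\smallsmile\omega\). The coboundary of \eqref{eq_cotangent} sends \(\lambda\in V\) to \([\theta_{\alpha\beta}\lambda]=\mu(\lambda)\). Hence
\[I_1=\Ker\big(H^1(\Omega_{\cC|C})\to H^1(K_C)\big).\]
If \(Z\) is a divisor on \(\cC\) with local equations \(g_\alpha\), then \(\delta Z(m)\) is the class of the cocycle \(d\log(g_\alpha/g_\beta)\); other conventions multiply it by a nonzero constant. It lies in \(I_1\) when \(Z\) has degree zero on \(C\).

For the symmetric square we have \(H^k(\cO_{C^{(2)}})=\wedge^kV^*\), and pulling back forms from \(B\) gives maps
\[\iota_k\colon\wedge^kV^*\otimes\wedge^kV_2\to H^k(\Omega^k_{\cC^{(2)/B}|C^{(2)}}),\qquad k=1,2,\]
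which are compatible with products up to sign. The families \(\cC\) and \(\cC^{(2)/B}\) have the same variation of Hodge structure of weight one, and \(\gamma_P\) and \(D_{\gamma_P}\) define the same normal function. Thus \(\Ker\iota_1=\mu(V)\) and \(\delta D_{\gamma_P}(m)=\delta\gamma_P(m)\) in \(I_1\). It follows that \(\iota_2\) factors through \(I_2\). If \(\phi\) represents \(\delta\gamma_P(m)\), the element of \(I_2\) in Theorem \ref{thm_second} is the class of \(\phi\wedge\phi\), and \(\iota_2\) maps it to the cohomology class \(\pm\delta D_{\gamma_P}^2(m)\). We will show that this cohomology class is nonzero, so we do not need to know that \(\iota_2\) is injective on \(I_2\).

\subsection{The residue formula}

\begin{lemma}\label{lem_residue}
Let \(Z\) be a divisor on \(\cC\) which, near \(C\), has the form \(\sum n_iP_i\), where \(\sum n_i=0\) and the \(P_i\) are holomorphic sections through distinct points \(p_i\in C\). Let \(\phi\colon V\to V_2\) represent \(\delta Z(m)\). If a nonzero \(\omega\in V\) vanishes at all the \(p_i\), then
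\[\Res_{p_i}\frac{\phi(\omega)}{\omega}=n_i\quad\text{for all }i.\]
\end{lemma}

\begin{proof}
Adding \(\mu(\lambda)\) to \(\phi\) adds the holomorphic form \(\lambda\) to \(\phi(\omega)/\omega\), so it suffices to treat one representative. As \(\sum n_i=0\), there is a form \(\zeta\in H^0(K_C(\sum p_i))\) with residue \(n_i\) at \(p_i\).

Cover \(C\) by open subsets of \(\cC\) with fiber coordinates \(z_\alpha\) in which \(Z\) has equation \(g_\alpha=z_\alpha^{n_\alpha}\), \(n_\alpha\in\Z\). Let \(r_\alpha\) be the splitting of \eqref{eq_cotangent} that sends \(d(z_{\alpha|C})\) to \(dz_\alpha\). The section \(s_\alpha\coloneqq r_\alpha(n_\alpha\,dz_\alpha/z_\alpha-\zeta)\) of \(\Omega_{\cC|C}\) is holomorphic, and along \(C\) we have
\[d\log(g_\alpha/g_\beta)=s_\alpha-s_\beta+\theta_{\alpha\beta}\,\zeta.\]
So the cocycle \(\theta_{\alpha\beta}\zeta\) is holomorphic, and its class \(\phi\in\Omega_{B,m}\otimes H^1(\cO_C)\) represents \(\delta Z(m)\). By the hypothesis on \(\omega\), the quadratic differential \(\zeta\omega\) is holomorphic. Therefore \eqref{eq_KS} gives \(\phi(\omega)=[\theta_{\alpha\beta}\,\zeta\omega]=\zeta\omega\).
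\end{proof}

\subsection{Tangent planes to \texorpdfstring{\(Q\)}{Q}}
Choose coordinates in which \(q=X_0X_3-X_1X_2\). The quadric has the affine chart \((x,y)\mapsto(1,x,y,xy)\), in which \(C\) has equation \(f(x,y)\coloneqq t(1,x,y,xy)=0\). The form
\[\omega_0\coloneqq-\frac{dx}{f_y}=\frac{dy}{f_x}\]
generates \(K_C\) on this chart. By adjunction, we identify a homogeneous polynomial \(F\) of degree \(k=1,2\) with the section \(F(1,x,y,xy)\,\omega_0^k\) of \(K_C^{\otimes k}\). The tangent plane to \(Q\) at \((a,b)\in\C^2\) then corresponds to
\[\omega_{a,b}\coloneqq(x-a)(y-b)\,\omega_0=\partial_vq,\qquad\text{where }v=(1,a,b,ab).\]

Call \((a,b)\) \textit{transverse} if the lines \(x=a\) and \(y=b\) together meet \(C\) in six distinct points of the chart. These points are then the zeros of \(\omega_{a,b}\), and they are simple. From now on, fix a representative \(\phi\) of \(\delta\gamma_P(m)\). The divisor \(\{x=a\}-\{y=b\}\) on \(\cC\) has class \(\gamma_P\) whatever the values of \(a\) and \(b\). So for every transverse \((a,b)\), Lemma \ref{lem_residue} gives
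\begin{equation}\label{eq_residues}
\Res_p\frac{\phi(\omega_{a,b})}{\omega_{a,b}}=
\begin{cases}
\phantom{-}1&\text{if }p\in C\cap\{x=a\},\\
-1&\text{if }p\in C\cap\{y=b\}.
\end{cases}
\end{equation}

\section{The first invariant \texorpdfstring{\(\delta D_{\gamma_P}\)}{}}\label{sec_first}

\begin{proof}[Proof of Theorem \ref{thm_first}]
We first check that \(\sigma(t)\) also satisfies \eqref{eq_residues}. Let \((a,b)\) be transverse and \(v=(1,a,b,ab)\), so that
\[\frac{\sigma(t)(\omega_{a,b})}{\omega_{a,b}}=\frac{\partial_vt}{(x-a)(y-b)}\,\omega_0.\]
At a point \((a,y)\) of \(C\), write \(v=(1,a,y,ay)+(b-y)(0,0,1,a)\). Euler's identity and the chain rule give \(\partial_vt=3f+(b-y)f_y=(b-y)f_y\) at this point. As \(\omega_0=-dx/f_y\), the residue is \(1\). In the same way, at a point \((x,b)\) of \(C\) we have \(\partial_vt=(a-x)f_x\) and \(\omega_0=dy/f_x\), so the residue is \(-1\).

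Put \(\psi\coloneqq\phi-\sigma(t)\). We have shown that \(\psi(\omega_{a,b})\) vanishes at the zeros of \(\omega_{a,b}\) whenever \((a,b)\) is transverse. Now let \(p=(a,b)\) be a general point of \(C\). For general \(a',b',b''\), the pairs \((a,b')\), \((a,b'')\), \((a',b)\) are transverse, and the three corresponding forms are a basis of \(H^0(K_C(-p))\). Hence, for \(\omega\in V\),
\[\omega(p)=0\quad\Longrightarrow\quad\psi(\omega)(p)=0.\]
It follows that \(\psi(\omega)\,\omega'=\psi(\omega')\,\omega\) at \(p\), and so on all of \(C\), for any \(\omega,\omega'\in V\). The meromorphic form \(\lambda\coloneqq\psi(\omega)/\omega\) is thus independent of \(\omega\neq0\). It is holomorphic because \(|K_C|\) has no base points. So \(\psi=\mu(\lambda)\), and \(\phi=\sigma(t)\) in \(I_1\).
\end{proof}

\section{The second invariant \texorpdfstring{\(\delta D_{\gamma_P}^2\)}{}}\label{sec_second}

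\begin{proof}[Proof of the first assertion of Theorem \ref{thm_second}]
Choose transverse pairs \((a,b_1)\) and \((a,b_2)\) with \(b_1\neq b_2\), and put \(\omega_j\coloneqq\omega_{a,b_j}\) for \(j=1,2\). Let \(p_1=(a,y_1)\) and \(p_2=(a,y_2)\) be two of the three points of \(C\) on the line \(x=a\). Consider the evaluation map
\[e\colon V_2\to N\coloneqq\C^2,\qquad w\mapsto\Big(\frac{w}{\omega_0\,dx}(p_1),\ \frac{w}{\omega_0\,dx}(p_2)\Big).\]
Since \(\omega_j\) vanishes at \(p_1\) and \(p_2\), we have \(e\circ\mu(\omega_j)=0\). On the other hand, \eqref{eq_residues} says that \(e(\phi(\omega_j))=(y_1-b_j,\ y_2-b_j)\). Thus in \(\wedge^2N=\C\),
\begin{equation}\label{eq_minor}
e(\phi(\omega_1))\wedge e(\phi(\omega_2))=(y_1-y_2)(b_1-b_2)\neq0.
\end{equation}
It remains to obtain this minor from the cohomology class \(\delta D_{\gamma_P}^2(m)\) by a linear map.

By \eqref{eq_minor}, \(e\) is surjective. Choose a smooth locally closed surface \(B'\subset B\) through \(m\) such that the restriction \(\Omega_{B,m}\to\Omega_{B',m}\) identifies with \(e\). Put \(\cC'\coloneqq\cC\times_BB'\) and \(\cY\coloneqq\cC'\times_{B'}\cC'\). In the sequence \eqref{eq_cotangent} for \(\cC'\), the coboundary of \(\omega_j\) is \(e\circ\mu(\omega_j)=0\), so \(\omega_j\) lifts to a section \(\widetilde\omega_j\in H^0(\Omega_{\cC'|C})\). The invariant \(\delta'\in H^1(\Omega_{\cC'|C})\) of \(\gamma_{P|\cC'}\) is the image of \(e\circ\phi\in N\otimes H^1(\cO_C)\).

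We have \(\delta'\smallsmile\delta'=0\), because \(C\) is a curve. The pullback of \(\delta D_{\gamma_P}^2(m)\) along \(\cY\to\cC^{(2)/B}\) is therefore
\[(\pr_1^*\delta'+\pr_2^*\delta')^2=2\pr_1^*\delta'\smallsmile\pr_2^*\delta'\ \in\ H^2(\Omega^2_{\cY|C\times C}).\]
Multiply this class by \(\pr_1^*\widetilde\omega_1\wedge\pr_2^*\widetilde\omega_2\). As \(\cY\) has dimension \(4\), the product lies in
\[H^2(\Omega^4_{\cY|C\times C})=\wedge^2N\otimes H^1(K_C)\otimes H^1(K_C)=\wedge^2N.\]
The class \(\pr_1^*\delta'\smallsmile\pr_2^*\delta'\) is the image of \(\pr_1^*(e\circ\phi)\smallsmile\pr_2^*(e\circ\phi)\), a class with values in the subsheaf \(\wedge^2N\otimes\cO_{C\times C}\) of \(\Omega^2_{\cY|C\times C}\). On this subsheaf, wedging with \(\pr_1^*\widetilde\omega_1\wedge\pr_2^*\widetilde\omega_2\) is just multiplication by the section \(\pr_1^*\omega_1\wedge\pr_2^*\omega_2\) of \(K_{C\times C}\). By the K\"unneth formula, the product is
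\[\pm2\,e(\phi(\omega_1))\wedge e(\phi(\omega_2)),\]
which is nonzero by \eqref{eq_minor}. Hence \(\delta D_{\gamma_P}^2(m)\neq0\) in \(H^2(\Omega^2_{\cC^{(2)/B}|C^{(2)}})\), and so also in \(I_2\) by Section \ref{subsec_spaces}.
\end{proof}

\begin{thebibliography}{BFP26}

\bibitem[BFP26]{BFP}
I.~Biswas, L.~Fassina and G.~P.~Pirola, \textit{Normal functions, even theta characteristics and the theta divisor}, arXiv:2604.21661.

\bibitem[Blo10]{Blo}
S.~Bloch, \textit{Lectures on algebraic cycles}, 2nd ed., Cambridge University Press, 2010.

\bibitem[FP26]{FP}
L.~Fassina and G.~P.~Pirola, \textit{A few remarks on sections of the Picard bundle of family of curves}, arXiv:2602.14888.

\bibitem[Ful98]{Ful}
W.~Fulton, \textit{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GG03]{GG}
M.~Green and P.~Griffiths, \textit{An interesting \(0\)-cycle}, Duke Math. J. \textbf{119} (2003), 261--313.

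\bibitem[Gri83]{Gri}
P.~Griffiths, \textit{Infinitesimal variations of Hodge structure (III): determinantal varieties and the infinitesimal invariant of normal functions}, Compositio Math. \textbf{50} (1983), 267--324.

\bibitem[Rav11]{Rav}
E.~Raviolo, \textit{A note on Griffiths infinitesimal invariant for curves}, arXiv:1107.5603.

\bibitem[Ver26]{Ver}
M.~Verni, \textit{Infinitesimal invariants of genus \(4\) curves and the Griffiths-Pirola cycle}, arXiv:2607.12793.

\bibitem[Voi88]{Voi88}
C.~Voisin, \textit{Une remarque sur l'invariant infinit\'esimal des fonctions normales}, C. R. Acad. Sci. Paris S\'er. I \textbf{307} (1988), 157--160.

\bibitem[Voi94]{Voi94}
C.~Voisin, \textit{Variations de structure de Hodge et z\'ero-cycles sur les surfaces g\'en\'erales}, Math. Ann. \textbf{299} (1994), 77--103.

\bibitem[Voi13]{Voi13}
C.~Voisin, \textit{The generalized Hodge and Bloch conjectures are equivalent for general complete intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013), 449--475.

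\bibitem[Voi26]{Voi26}
C.~Voisin, \textit{On the Chow ring of very general abelian varieties and a question of Pirola}, arXiv:2607.07053.

\bibitem[Yin13]{Yin}
Q.~Yin, \textit{On a result of Green and Griffiths}, arXiv:1302.6378.

\end{thebibliography}

\end{document}
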